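# Strong non-integrability of the Huang–Li nonlinear financial model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Huang–Li system
$$\dot x=z+(y-a)x,\qquad \dot y=1-by-x^2,\qquad \dot z=-x-cz$$
for arbitrary complex $(a,b,c)$. We prove that no differential field of finite transcendence degree over the meromorphic functions on $\mathbb C^3$ contains a non-constant first integral. This excludes even a single meromorphic or Liouvillian first integral, with no condition on growth at infinity. We also find all meromorphic symmetries, meromorphic Jacobi multipliers and invariant analytic surfaces. The proof rests on the holonomy of complex trajectories near infinity.

*Key words:* Huang–Li system; Nosé–Hoover oscillator; non-integrability; invariant surfaces; holonomy.

## 1. Introduction

A standard example of chaotic dynamics in economics is the model of Huang and Li [4],
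$$\dot x=z+(y-a)x,\qquad \dot y=1-by-x^2,\qquad \dot z=-x-cz. \tag{1.1}$$
It couples the interest rate $x$, the investment demand $y$ and the price index $z$. Its bifurcations and irregular solutions were described by Ma and Chen [9].

Its integrability has been approached in two ways. Valls [16] used Darboux theory, and Cândido, Llibre and Valls [3] reported that there are no invariant algebraic surfaces for positive parameters. Szumiński [13], see also [14], applied the Ayoul–Zung theorem [1] to the variational equations along the invariant $y$-axis. He stated that (1.1) is not meromorphically B-integrable for real $(a,b,c)$. For $b=c=0$ the system is a Nosé–Hoover oscillator, studied by Darboux theory in [10] and by differential Galois theory in [7].

The argument of [13] has two limitations. Its change of variable requires $b\ne0$. Moreover, it leads to a Whittaker equation, which is irregular at $y=\infty$. The Galois group of that equation obstructs only integrals and symmetries that are also meromorphic at this point at infinity, such as rational ones [11].

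The second limitation cannot be removed by working near the axis. Take $a=17/4+\sqrt2$, $b=4$, $c=4-\sqrt2$. The equilibrium $(0,1/4,0)$ has eigenvalues $-3,-4,-5$, so Poincaré's theorem gives linearizing coordinates $\zeta_1,\zeta_2,\zeta_3$. The flow extends them to the whole complex basin of attraction. This basin contains the complex $y$-axis. It also contains $\mathbb R^3$, because $x^2+(y-1/4)^2+z^2$ is a strict Lyapunov function. Thus $\zeta_1^4/\zeta_2^3$ and $\zeta_1^5/\zeta_3^3$ are independent meromorphic first integrals near the entire axis.

We therefore ask whether, for some parameters, (1.1) has a first integral that is meromorphic on $\mathbb C^3$ with arbitrary growth. More generally, can a first integral be built from such functions by quadratures or by solving linear differential equations?

## 2. Integrability analysis

Let $v$ be the vector field (1.1), and let $\mathcal M$ be the field of all meromorphic functions on $\mathbb C^3$.

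**Definition 1.** A *first integral* is a function $F$ with $v(F)=0$. A *symmetry* is a vector field $w$ with $[v,w]=0$. A *Jacobi multiplier* is a function $M\not\equiv0$ with $\operatorname{div}(Mv)=0$. The system is *B-integrable* [2] if, for some $k$, it has $3-k$ independent commuting vector fields, including $v$, with $k$ independent common first integrals.

Our main result is the following.

**Theorem 2.1.** *Let $(a,b,c)\in\mathbb C^3$.*

1. *If $F$ is a non-constant first integral, holomorphic on some ball, then its partial derivatives of all orders generate a field of infinite transcendence degree over $\mathcal M$.*
2. *Every symmetry meromorphic on $\mathbb C^3$ is a constant multiple of $v$.*
3. *An invariant closed analytic surface in $\mathbb C^3$ exists if and only if $c=b$ and $ab=1+b^2$. It is then unique, namely $x^2+(y-1/b)^2+z^2=0$.*
4. *A Jacobi multiplier in $\mathcal M$ exists if and only if $b=c=0$. It is then a constant multiple of $\exp[-(x^2+(y-a)^2+z^2)/2]$.*

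A finite tower of algebraic, Liouvillian and Picard–Vessiot extensions of $\mathcal M$ has finite transcendence degree, so it contains no non-constant first integral. In particular, (1.1) is never meromorphically B-integrable. Part 3 extends [3] to transcendental surfaces. It also exhibits one exceptional complex surface, whose real locus for real parameters is a single point.

The proof uses several known ideas. The branching of complex solutions is a classical obstruction to integrability [6], and holonomy at infinity is a basic tool for planar polynomial foliations [5]. The approximation of flows by holonomy maps appears in the work of Nakai [12] and of Loray and Rebelo [8]. We use it through the following criterion.

**Theorem 2.2.** *Let $Y_1,\dots,Y_k$ be holomorphic vector fields on a ball $U\subset\mathbb C^d$ centred at $p$. Let $\mathfrak g$ be the Lie algebra they generate over $\mathbb R$, and assume that its values at $p$ fill $\mathbb C^d$. Let $g_{j,n}$ be holomorphic maps such that*
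$$(g_{j,n}-\mathrm{id})/\delta_{j,n}\longrightarrow Y_j\qquad(n\to\infty)$$
*locally uniformly, where the $\delta_{j,n}$ are non-zero real numbers tending to $0$.*

*(a) Suppose that, for each $n$, the $g_{j,n}$ preserve an analytic hypersurface $\Sigma_n$, and that $\operatorname{dist}(p,\Sigma_n)\to0$. Then near $p$ there is a smooth, closed, semi-positive, nowhere vanishing $(1,1)$-form invariant under the real-time flows of $\mathfrak g$.*

*(b) Suppose that, for each $n$, the $g_{j,n}$ preserve a holomorphic $d$-form $\Omega_n\not\equiv0$. Then near $p$ there is a $\mathfrak g$-invariant holomorphic $d$-form $\Omega\not\equiv0$.*

*Proof.* Shrink $U$ so that $\mathfrak g$ spans every tangent space, and take balls $p\in B\Subset B'\Subset U$. By the Chow–Rashevskii theorem and compactness, $\overline{B'}$ is covered by finitely many compact sets, each sent into $B$ by a composition of real-time flows of the $Y_j$. Convergence of Euler's method gives
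$$g_{j,n}^{\lfloor t/\delta_{j,n}\rfloor}\to\exp(tY_j),\qquad t\in\mathbb R,$$
wherever the flow is defined. Hence each of these compositions is a $C^1$ limit of injective maps preserving $\Sigma_n$. It follows that
$$\operatorname{vol}(\Sigma_n\cap B')\le C\operatorname{vol}(\Sigma_n\cap B)$$
for large $n$, with $C$ independent of $n$.

A subsequence of the integration currents $[\Sigma_n]/\operatorname{vol}(\Sigma_n\cap B)$ therefore converges on $B'$ to a closed positive current $T\ne0$. It is invariant under the flows, so its Lie derivatives along $\mathfrak g$ vanish. Since $\mathfrak g$ spans the real tangent space, all first derivatives of the coefficients of $T$ are smooth linear combinations of these coefficients. Thus $T$ is smooth, and by transitivity it vanishes nowhere.

For (b), the same covering gives $\sup_{B'}|\Omega_n|\le C\sup_B|\Omega_n|$. Apply Montel's theorem to $\Omega_n/\sup_B|\Omega_n|$. ∎

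### 2.1. Proof of Theorem 2.1

Put $u=y-a+b$ and $\kappa=1-ab+b^2$. The system becomes
$$\dot x=z+(u-b)x,\qquad \dot u=\kappa-bu-x^2,\qquad \dot z=-x-cz. \tag{2.1}$$
We use only that $(b,c,\kappa)\ne(0,0,0)$, which holds because $b=0$ gives $\kappa=1$. We call $(b,c)\ne(0,0)$ *Case I*, and $b=c=0$ *Case II*.

#### Step 1. Holonomy near infinity

Introduce a small complex parameter $\varepsilon$ by
$$x=\frac{R\sin\theta}{\varepsilon},\qquad u=\frac{R\cos\theta}{\varepsilon},\qquad z=\frac Z\varepsilon,\qquad H=\frac{R^2+Z^2}2 .$$
On $S=\{(R,Z):R\ne0\}$ we use the local coordinates $\xi=(H,Z)$. In particular, $\partial_Z$ is always taken at fixed $H$. From (2.1),
$$\dot H=-bR^2-cZ^2+\varepsilon\kappa R\cos\theta,\qquad \dot Z=-R\sin\theta-cZ,$$
$$\varepsilon\dot\theta=R\sin\theta+\varepsilon\frac ZR\cos\theta-\varepsilon^2\frac{\kappa}{R}\sin\theta .$$
Define
$$\varphi=\frac{Z}{2H-Z^2},\qquad P=\frac{bR^2+cZ^2}{R},\qquad X=P\partial_H+\frac{cZ}R\partial_Z,\qquad W=\kappa\partial_H+\varphi\partial_Z .$$
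With $\theta\notin\pi\mathbb Z$ as the independent variable, we obtain
$$\frac{d\xi}{d\theta}=\varepsilon A_1+\varepsilon^2A_2+O(\varepsilon^3), \tag{2.2}$$
$$A_1=-\partial_Z-\frac{X}{\sin\theta},\qquad A_2=\cot\theta\;W+\frac{\cos\theta}{\sin^2\theta}\,\varphi X .$$

The section $\theta=\pi/2$ is the image of $\iota_\varepsilon(R,Z)=(R/\varepsilon,0,Z/\varepsilon)$. Integrating (2.2) along a path from $\pi/2$ to a point of $\pi/2+2\pi\mathbb Z$ gives a holonomy map of this section. On any compact subset of $S$, for small $|\varepsilon|$, the section is transversal to $v$ and the map is holomorphic in $(\varepsilon,\xi)$.

We use three paths:

- $\gamma_0$ is a simple positive loop around $\pi$.
- $\gamma_1$ goes to $9\pi/2$, passing above $\pi,2\pi$ and below $3\pi,4\pi$.
- $\gamma_2$ is a loop with winding numbers $1,2,1$ around $0,\pi,2\pi$, and zero around the other poles.

Their holonomy maps are
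$$\begin{aligned}
g_0&=\mathrm{id}+2\pi i\varepsilon X+O(\varepsilon^2),\\
g_1&=\mathrm{id}-4\pi\varepsilon\,\partial_Z+O(\varepsilon^2),\\
g_2&=\mathrm{id}+8\pi i\varepsilon^2W+O(\varepsilon^3).
\end{aligned} \tag{2.3}$$
The first-order terms are $\int A_1\,d\theta$. To check $g_2$, put $\ell(\theta)=\int_{\pi/2}^\theta d\theta/\sin\theta$. The second-order term is
$$\int_{\gamma_2}\Big(A_2+\frac{\theta-\pi/2}{\sin\theta}\,\partial_ZX+\ell\ell'\,DX\cdot X\Big)d\theta .$$
By residues, the integrals of $1/\sin\theta$, $\theta/\sin\theta$ and $\cos\theta/\sin^2\theta$ over $\gamma_2$ vanish. Hence so does that of $\ell\ell'$. The integral of $\cot\theta$ is $8\pi i$.

Set $k_0=g_1$, and define the group commutators $k_1=[g_1,g_2]$ and $k_{l+1}=[g_1,k_l]$ for $l\ge1$. Then
$$k_l=\mathrm{id}+\varepsilon^{j_l}f_l\,\partial_Z+O(\varepsilon^{j_l+1}). \tag{2.4}$$
Here $j_0=1$ and $f_0=-4\pi$. For $l\ge1$, we have $j_l=l+2$, and $f_l$ is a non-zero real multiple of $i\,\partial_Z^l\varphi$.

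In Case II we need the increment $\Delta H=H\circ k_l-H$ more precisely. First, $\Delta H=O(\varepsilon^3)$. For $l\geq1$ this follows from (2.4), and for $l=0$ from $X=0$ and $\int_{\gamma_1}\cot\theta\,d\theta=0$.

Next, $M_0=\exp[-(x^2+u^2+z^2)/(2\kappa)]$ is a Jacobi multiplier, since $\operatorname{div}v=u$ and $v(M_0)=-uM_0$. Holonomy therefore preserves the restriction of $M_0\,i_v(dx\wedge du\wedge dz)$ to the section. Up to a constant factor, this restriction is
$$e^{-H/(\kappa\varepsilon^2)}J\,dH\wedge dZ,\qquad J=R-\varepsilon^2\kappa/R .$$
Thus $\exp[\Delta H/(\kappa\varepsilon^2)]=(J\circ k_l/J)\det Dk_l$. The exponent tends to zero, so principal logarithms give
$$\Delta H=\kappa\varepsilon^{j_l+2}\big(\partial_Zf_l+f_l\,\partial_Z\log R\big)+O(\varepsilon^{j_l+3})\qquad\text{in Case II}. \tag{2.5}$$

#### Step 2. Prescribing jets

Let $S_0\subset S$ be the set where $Z^2/R^2\notin\mathbb R$ and, in Case I, also
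$$P_Z=\frac ZR\Big(2c-b+c\frac{Z^2}{R^2}\Big)\ne0 .$$
It is non-empty, open, and invariant under multiplication of $(R,Z)$ by $\mathbb C^*$. On it $H\neq0$. Let $\mathcal E$ be the real span of $f_1,f_2,\dots$.

**Lemma 2.1.** *For $p\in S_0$ and any $N$, the values $f(p),\partial_Zf(p),\dots,\partial_Z^Nf(p)$ of a function $f\in\mathcal E$ can be arbitrary complex numbers. For $p$ in a dense subset $S_1\subset S_0$, one can prescribe $\partial_Hf(p)$ as well.*

*Proof.* Let $p=(H,Z)$. A real linear relation among these values gives a rational function
$$\Phi(t)=i\Big(\sum_{j=0}^N\lambda_j\,\partial_Z^{j+1}\varphi+\lambda\,\partial_Z\partial_H\varphi\Big)(H,Z+t),\qquad \lambda_j,\lambda\in\mathbb C,$$
whose Taylor coefficients at $0$ are purely imaginary. Its set of poles is then invariant under conjugation.

The function $\varphi(H,Z+t)$ has simple poles at the two roots $t_\pm=-Z\pm\sqrt{2H}$ of $t^2+2Zt-R^2$. If $\lambda=0$ and some $\lambda_j\ne0$, the poles of $\Phi$ are exactly $t_\pm$. Then $Z$ and $R^2$ are real, contrary to $p\in S_0$.

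Let $S_1$ be the set where $t_+,t_-,\bar t_+,\bar t_-$ are distinct. There $\Phi$ has no poles, and since it vanishes at infinity, $\Phi\equiv0$. Now $\partial_Z\partial_H\varphi$ is even in $Z$ and has triple poles. The even functions among the $\partial_Z^{j+1}\varphi$ have poles of orders $2,4,\dots$, and the others are odd. Hence $\lambda=0$, and the first case applies. ∎

#### Step 3. Invariant equations near infinity

At a point where $v\ne0$, consider the $N$-jets of parametrized curves through that point in a local transversal. Different transversals are identified along trajectories. These jets form a bundle $\mathcal J_N$ over $\{v\ne0\}$, to which the flow lifts.

An *invariant equation of order $N$* is an analytic hypersurface $\Sigma\subset\mathcal J_N$ invariant under the flow and under reparametrization. For $N=0$ it is an invariant surface. Let $\Sigma_\varepsilon\subset S\times\mathbb C^N$ consist of the jets $(\xi,H^{(1)},\dots,H^{(N)})$ of graphs $H=H(Z)$ that $\iota_\varepsilon$ sends into $\Sigma$. Where the section is transversal, $\Sigma_\varepsilon$ is empty or a hypersurface. It is preserved by the prolongations of the holonomy maps to jets.

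**Proposition 2.1.** *Let $\Sigma$ be an invariant equation and let $K\subset S_0$ be compact. For all small $\varepsilon\ne0$, the set $\Sigma_\varepsilon$ has no point with*
$$\xi\in K,\qquad |H^{(j)}|\le r_\varepsilon\quad(1\le j\le N).$$
*In Case I, $r_\varepsilon$ is a suitable positive constant. In Case II, $r_\varepsilon=r|\varepsilon|^2$ for any fixed $r>0$.*

*Proof.* Multiplying $(\varepsilon,R,Z)$ by a number of modulus one changes neither the point of $\mathbb C^3$ nor the $|H^{(j)}|$. After enlarging $K$, we may thus assume $\varepsilon>0$.

Suppose the claim fails. Then there are $\varepsilon_n\to0$ and points of $\Sigma_{\varepsilon_n}$ lying over points $(H_n,Z_n)\to p=(H_*,Z_*)\in S_0$. Their jet coordinates tend to $0$ in Case I and are $O(\varepsilon_n^2)$ in Case II. By Cauchy's estimates, the convergence required in Theorem 2.2 passes from maps to their prolongations.

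*Case I.* By (2.3), the algebra $\mathfrak g$ is generated by $\partial_Z$, $iX$ and $iW$. It contains $f\partial_Z$ for every $f\in\mathcal E$, and hence the fields
$$Y=[f\partial_Z,iX]+\tilde f\partial_Z=\alpha\partial_Z+\beta\partial_H,\qquad \beta=iP_Zf,\qquad f,\tilde f\in\mathcal E .$$
At the jet $(p,0)$, the prolongation of $Y$ has components $\alpha,\beta,\partial_Z\beta,\dots,\partial_Z^N\beta$. These are arbitrary by Lemma 2.1. Theorem 2.2(a) gives an invariant, nowhere vanishing $(1,1)$-form $T$ near $(p,0)$.

Take $p'\in S_1$ near $p$. Choose $f$, and then $\tilde f$, so that at $p'$
$$\beta=\partial_Z\beta=\dots=\partial_Z^{N+1}\beta=0,\qquad \beta_H=N+1,\qquad \alpha=0,\qquad \alpha_Z=1 .$$
The prolonged field vanishes at $(p',0)$. Its linear part is triangular, with eigenvalues $\alpha_Z=1$ and $\beta_H-j\alpha_Z=N+1-j$ for $0\le j\le N$. All are positive, so invariance forces $T(p',0)=0$. This is a contradiction.

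*Case II.* Replace $H$ by the magnified coordinate
$$h=\frac{H-H_n}{\kappa\varepsilon_n^2}-\log R(H_*,Z).$$
The chosen points are bounded in the coordinates $(Z,h,h^{(1)},\dots,h^{(N)})$, so we may assume that they converge. By (2.4) and (2.5), in the coordinates $(Z,h)$,
$$(k_l-\mathrm{id})/\varepsilon_n^{j_l}\to Y_{f_l},\qquad Y_f=f(Z)\partial_Z+f'(Z)\partial_h,$$
where all functions are restricted to $H=H_*$. Since $[Y_1,Y_f]=Y_{f'}$, the algebra obtained from $k_0$ and $k_1$ contains $Y_f$ for every $f\in\mathcal E$.

In the prolongation of $Y_f$, the coefficient of $\partial_{h^{(j)}}$ is $f^{(j+1)}$ plus a linear combination of lower derivatives of $f$. By Lemma 2.1, these fields span every tangent space. Theorem 2.2(a) again gives an invariant form $T$.

For any $Z_0$ near $Z_*$, choose $f$ with $f^{(j)}(Z_0)=0$ for $j\le N+1$ and $f^{(N+2)}(Z_0)=1$. The prolonged field vanishes on $Z=Z_0$, with linear part $(Z-Z_0)\partial_{h^{(N)}}$. Hence the $T$-norm of $\partial_Z+t\,\partial_{h^{(N)}}$ is independent of $t\in\mathbb R$. By semi-positivity, $\partial_{h^{(N)}}$ lies in the kernel of $T$.

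Since $T$ is closed, it descends to an invariant form on jets of order $N-1$. Repeating the argument removes all the $h^{(j)}$ and $h$, leaving $T=\tau\,i\,dZ\wedge d\bar Z$ on the $Z$-line. Finally, a function with $f(Z_0)=0$ and $f'(Z_0)=1$ gives $\tau(Z_0)=0$. This is again a contradiction. ∎

#### Step 4. Invariant surfaces

We use the following extension theorem of Thullen [15].

**Theorem 2.3.** *Let $D$ be an irreducible hypersurface in a connected complex manifold, and let $\Sigma$ be an analytic hypersurface of its complement. If the closure of $\Sigma$ is analytic, possibly empty, near one point of $D$, then it is analytic everywhere.*

Let $\Sigma\subset\mathbb C^3$ be an invariant analytic surface, and fix $p\in S_0$. Proposition 2.1 with $N=0$, together with (2.2), shows that $\Sigma$ contains no point with $\xi$ near $p$, $\theta$ near $\pi/2$ and $|\varepsilon|$ small. Such a point has homogeneous coordinates $[R\sin\theta:R\cos\theta:Z:\varepsilon]$. Thus $\Sigma$ misses a neighbourhood in $\mathbb P^3$ of a point at infinity. By Theorem 2.3 and Chow's theorem, $\Sigma$ is algebraic.

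Its reduced equation $F_0$ satisfies $v(F_0)=LF_0$ with $\deg L\le1$. The system is invariant under $(x,z)\mapsto(-x,-z)$. Hence $F=F_0(x,u,z)F_0(-x,u,-z)$ satisfies
$$v(F)=(mu+\lambda)F,\qquad m,\lambda\in\mathbb C. \tag{2.6}$$

Consider any polynomial solution of (2.6) of degree $d>0$. Write its top homogeneous part as $x^{m'}G$ with $x\nmid G$. Then
$$x(u\partial_x-x\partial_u)G=(m-m')uG .$$
So $m=m'$, and $G$ is a polynomial in $x^2+u^2$ and $z$. Near a point $\xi$ where $G\ne0$, expand
$$\psi=\log(\varepsilon^{d-m}F/x^m)=\psi_0+\varepsilon\psi_1+\varepsilon^2\psi_2+\cdots .$$
Here $\psi_0=\log G$ is independent of $\theta$, and $\psi_1,\psi_2$ are meromorphic and $2\pi$-periodic in $\theta$. With $\nu=\lambda+mb$, we have $v(\psi)=\nu-mz/x$. Dividing by $\dot\theta$ gives
$$(\partial_\theta+\varepsilon A_1+\varepsilon^2A_2)\psi=\varepsilon\Big(\frac{\nu}{R\sin\theta}-\frac{m\varphi}{\sin^2\theta}\Big)(1-\varepsilon\varphi\cot\theta)+O(\varepsilon^3).$$

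At order $\varepsilon$,
$$\partial_\theta\psi_1=\partial_Z\psi_0+\frac{X\psi_0+\nu/R}{\sin\theta}-\frac{m\varphi}{\sin^2\theta}.$$
The residue must vanish, so $X\psi_0=-\nu/R$. Periodicity then gives $\partial_Z\psi_0=0$. Consequently $G$ is a constant multiple of $H^q$, where $d=m+2q$, and
$$q(bR^2+cZ^2)=-\nu H,\qquad \psi_1=m\varphi\cot\theta+\chi(\xi). \tag{2.7}$$

At order $\varepsilon^2$, the derivative $\partial_\theta\psi_2$ equals $(m\varphi_Z-W\psi_0)\cot\theta$ plus a linear combination of
$$1,\qquad \frac1{\sin\theta},\qquad \frac{\cos\theta}{\sin^2\theta},\qquad \frac{\cos\theta}{\sin^3\theta}$$
with coefficients independent of $\theta$. Adding the residues at $0$ and $\pi$ gives $m\varphi_Z=\kappa q/H$. Since $\varphi_Z$ depends on $Z$, we get $m=0$. Thus $q>0$ and $\kappa=0$. By (2.7), $b=c$ and $\lambda=-2qb$. Moreover $b\ne0$, because $(b,c,\kappa)\neq(0,0,0)$.

For these parameters, $\rho=x^2+u^2+z^2$ satisfies $v(\rho)=-2b\rho$. Subtracting a suitable multiple of $\rho^q$ from $F$ gives a solution of (2.6) of lower degree with the same $\lambda$. But every non-zero solution has $\lambda=-b\deg F$, so the difference vanishes. Since $\rho$ is irreducible, $\Sigma=\{\rho=0\}$. This proves part 3.

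#### Step 5. First integrals

Let $F$ be a non-constant local first integral. Differentiating $v(F)=0$ in $z$ shows that $F_z\equiv0$ would imply $F_x\equiv0$, and then $F_u\equiv0$. So $F_z\not\equiv0$. The derivatives $d^jz/dx^j$ of the level curves of $F$ in the planes $u=\text{const}$ are
$$z_1=-F_x/F_z,\qquad z_{j+1}=(\partial_x+z_1\partial_z)z_j .$$
Part 1 follows from the next statement.

**Proposition 2.2.** *The functions $z_1,z_2,\dots$ are algebraically independent over $\mathcal M$.*

*Proof.* Otherwise there is an irreducible relation $Q(z_1,\dots,z_N)=0$ over $\mathcal M$, with $N\ge1$ minimal.

*The invariant equation.* Express the $d^jz/dx^j$ through the derivatives $x',z',\dots,x^{(N)},z^{(N)}$ of a parametrized curve. Let $\widehat Q=(x')^DQ$, where $D$ is the least exponent that gives a polynomial.

This polynomial is irreducible. By minimality of $N$, it generates the ideal of polynomials over $\mathcal M$ that vanish on the $N$-jets of level curves of $F$. The lifted flow preserves those jets. Its generator preserves the weight obtained by giving a $j$-th derivative weight $j$. It therefore sends $\widehat Q$ to $\widehat Q$ times an element of $\mathcal M$.

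In flow-box coordinates, the ratios of the coefficients of $\widehat Q$ are thus independent of time. Locally clear denominators and common factors of the coefficients. The resulting zero sets glue to an invariant equation $\Sigma\subset\mathcal J_N$.

On the section, $\Sigma$ is given by
$$\widehat Q_\varepsilon=(Z')^D\,Q_\varepsilon(\xi;H^{(1)},\dots,H^{(N)})=0,\qquad \deg Q_\varepsilon\le D.$$
By the flow-box description, $\widehat Q_\varepsilon$ is square-free for generic $(\varepsilon,\xi)$. If $N\ge2$, then $Q_\varepsilon$ involves $H^{(N)}$.

*Growth at infinity.* Fix a small ball $B\Subset S_0$. By Proposition 2.1, we can normalize $Q_\varepsilon(\xi;0)=1$ for $\xi\in B$ and small $\varepsilon\ne0$.

A polynomial of degree at most $D$ with no zero in a polydisc and value $1$ at its centre is bounded there by $2^D$, as one sees by factoring it on lines through the centre. Proposition 2.1 and Cauchy's estimates now bound the coefficients of $Q_\varepsilon$ by a power of $1/|\varepsilon|$. Hence they have at most poles at $\varepsilon=0$, and belong to the ring of Laurent series $\mathcal O(B)((\varepsilon))$.

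*Infinitesimal symmetries.* The map $k_l$ is the identity modulo $\varepsilon$, so it has a formal logarithm
$$\log k_l^*=\varepsilon^{j_l}V_l,\qquad V_l=\alpha_l\partial_Z+\beta_l\partial_H,\qquad \alpha_l,\beta_l\in\mathcal O(B)[[\varepsilon]].$$
By (2.4) and (2.5),
$$\alpha_l=f_l+O(\varepsilon),\qquad \beta_l=O(\varepsilon)\ \text{ in Case I},\qquad \beta_l=O(\varepsilon^2)\ \text{ in Case II}. \tag{2.8}$$

For each integer $n$, the polynomials $(k_l^n)^*\widehat Q_\varepsilon$ and $\widehat Q_\varepsilon$ are generically square-free with the same zeros. The $2\times2$ minors of their coefficient vectors therefore vanish. At each order in $\varepsilon$, these minors are polynomials in $n$. Their terms linear in $n$ show that the prolongation of $V_l$ sends $\widehat Q_\varepsilon$ to a multiple of itself. Thus every $V_l$ is an infinitesimal symmetry of the equation.

*The case $N=1$.* The polynomial $\widehat Q_\varepsilon$ is a binary form in $(Z',H')$, monic in $Z'$. Let $\sigma=Z'/H'$ be one of its roots. After shrinking $B$, it is a Puiseux series in $\varepsilon$ with coefficients holomorphic on $B$.

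Proposition 2.1 gives $\sigma=O(1)$ in Case I and $\sigma=o(\varepsilon^{-2})$ in Case II. We may therefore write
$$\sigma=\varepsilon^{-\mu}(\sigma_0+o(1)),$$
where either $\mu=0$, or we are in Case II with $0<\mu<2$ and $\sigma_0\not\equiv0$. Dropping the index $l$, the symmetry condition is
$$\alpha\sigma_Z+\beta\sigma_H=\alpha_H+(\alpha_Z-\beta_H)\sigma-\beta_Z\sigma^2 .$$
By (2.8), its terms of order $\varepsilon^{-\mu}$ give
$$f_l\,\partial_Z\sigma_0=\sigma_0\,\partial_Zf_l+\delta\,\partial_Hf_l,$$
where $\delta=1$ if $\mu=0$ and $\delta=0$ otherwise.

Taking $l=0$ gives $\sigma_0=\sigma_0(H)$. Taking $l=1$ then gives $\sigma_0(H)\varphi_{ZZ}+\delta\varphi_{ZH}=0$. As rational functions of $Z$, $\varphi_{ZZ}$ is odd, $\varphi_{ZH}$ is even, and both are non-zero. So $\sigma_0=0$ and $\delta=0$, a contradiction.

*The case $N\ge2$.* We give a formal version of Lie's argument that an equation of order at least two has a finite-dimensional algebra of point symmetries. Let $\mathcal K$ be an algebraic closure of the fraction field of $\mathcal O(B)((\varepsilon))$, with $\partial_H$ and $\partial_Z$ extended to it.

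The leading coefficient and the discriminant of $Q_\varepsilon$ with respect to $H^{(N)}$ are non-zero. So, for all but finitely many $s\in\mathbb C$, there is a $\mathcal K$-point of $Q_\varepsilon=0$ with $H^{(1)}=s$ and $\partial Q_\varepsilon/\partial H^{(N)}\ne0$.

Put $\mathcal D=\partial_Z+s\partial_H$. In the prolongation of $\alpha\partial_Z+\beta\partial_H$ at that point, derivatives of $\alpha,\beta$ of order $N$ occur only in the coefficient of $\partial_{H^{(N)}}$. They enter through $\mathcal D^N\beta-s\mathcal D^N\alpha$. Every $V_l$ therefore satisfies
$$\mathcal D^N\beta-s\mathcal D^N\alpha\equiv0. \tag{2.9}$$
Here $\equiv$ means equality up to a $\mathcal K$-linear combination of lower-order derivatives of $\alpha,\beta$, with coefficients independent of $l$. By interpolation, (2.9) holds for each coefficient of this polynomial in $s$.

Applying $\mathcal D$ gives $\mathcal D^{N+1}\beta-s\mathcal D^{N+1}\alpha\equiv0$. Differentiate this relation in $s$, and subtract $(N+1)$ times the $H$-derivative of (2.9). We obtain $\mathcal D^{N+1}\alpha\equiv0$, and then $\mathcal D^{N+1}\beta\equiv0$.

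By induction, every derivative of $\alpha_l,\beta_l$ is a fixed $\mathcal K$-linear combination of the derivatives of order at most $N$. Hence the Wronskian of $\alpha_1,\dots,\alpha_k$ with respect to $Z$ vanishes for large $k$. At $\varepsilon=0$, however, it is the Wronskian of $f_1,\dots,f_k$. This is non-zero, because these functions have poles of different orders in $Z$. This contradiction proves the proposition. ∎

#### Step 6. Symmetries and multipliers

Let $w$ be a meromorphic symmetry. If $v\wedge w\not\equiv0$, the Frobenius theorem gives a non-constant local common first integral $F$ of $v$ and $w$. Its slope $z_1=-F_x/F_z$ belongs to $\mathcal M$, contrary to Proposition 2.2. So $w=Fv$ for some $F\in\mathcal M$. Then $[v,w]=0$ gives $v(F)=0$, and $F$ is constant by part 1. This proves part 2.

In Case II, $M_0$ is a multiplier. It is unique up to a constant factor, since the ratio of two multipliers is a first integral.

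In Case I, suppose that $M\in\mathcal M$ is a multiplier. Its polar set is empty or an invariant surface, so by part 3 it misses $\iota_\varepsilon(S_0)$. For small $\varepsilon>0$, the forms
$$\iota_\varepsilon^*\big(M\,i_v(dx\wedge du\wedge dz)\big)$$
are holomorphic and not identically zero on a fixed ball in $S_0$. They are preserved by the maps (2.3). The algebra $\mathfrak g$ spans the tangent spaces by Step 3, so Theorem 2.2(b) gives a $\mathfrak g$-invariant form $\omega\,dH\wedge dZ\not\equiv0$.

At any point $p$ of its domain, choose $f\in\mathcal E$ with $f(p)=0$ and $f_Z(p)=1$. Invariance under $f\partial_Z$ means $\partial_Z(f\omega)=0$, so $\omega(p)=0$. This contradiction proves part 4 and completes the proof of Theorem 2.1. ∎

## 3. Conclusions

For every complex choice of parameters, the Huang–Li model has no non-constant first integral in any differential extension of $\mathcal M$ of finite transcendence degree. Two one-parameter families carry additional structure: an invariant cone for $c=b$, $ab=1+b^2$, and a Gaussian multiplier for $b=c=0$. Neither is integrable. The example in the introduction shows that $\mathbb C^3$ cannot in general be replaced by a neighbourhood of the real phase space. The theorem therefore makes no claim about real chaos.

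The proof applies to (2.1) whenever $(b,c,\kappa)\ne(0,0,0)$. This condition is sharp, since $x^2+u^2+z^2$ is a first integral at the excluded point. Taking $b=c=0$ gives the same non-integrability result for the Nosé–Hoover oscillator with any non-zero coupling $\kappa$.
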